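\documentclass[12pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Lines}{Lines}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
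\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The Rozansky-Witten model at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extension to a point of the Rozansky-Witten model of a smooth symplectic variety $X$. Its line operators form an $E_2$-monoidal structure on the $2$-periodic derived category of $X$. We prove that this category is linear over the D-modules on $X$, and that over them it is invertible in the higher Morita category. This establishes a corrected form of an expectation of Brochier, Jordan, Safronov and Snyder. The model is thereby a fully extended theory, relative to a bulk which is invertible over the de Rham stack of $X$. For projective $X$ we prove that this anomaly has infinite order, and that it cannot be removed or replaced by a single invertible theory. In particular, the line operators are not the Drinfeld center of any monoidal category.
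\end{abstract}

\maketitle

\section{Introduction}

Rozansky and Witten \cite{RW} introduced a topological $\sigma$-model in dimension three which, by \cite{Kap,Kon}, makes sense for any holomorphic symplectic target $(X,\omega)$. Its line operators are complexes of sheaves on $X$, graded modulo $2$, and their braiding was described by Roberts and Willerton \cite{RoW}. Kapustin, Rozansky and Saulina \cite{KRS,KR} proposed that its boundary conditions form a $2$-category which categorifies these line operators. Chan, Leung and Li \cite{CLL} constructed its BV quantization, computed its observables on handle bodies, and suggested using them to build the fully extended topological field theory.

What the model assigns to a point has remained open, and two answers have been proposed. The first is a $2$-category of boundary conditions. The line operators would then be its Drinfeld center. For work in this direction see \cite{BCR,Yiu}. The second is due to Brochier, Jordan, Safronov and Snyder \cite[Section 1.1]{BJSS}. They expected the braided category of line operators to be \emph{invertible} in a derived Morita $4$-category, and the model to live on the boundary of the resulting invertible theory, as Reshetikhin-Turaev theory does. The closest work on this question is by Scheimbauer and Van Dyke \cite{SV}. They test invertibility for Drinfeld centers of $\QCoh$ and for shifted D-modules, which are related to linear and cotangent targets. They expect an anomaly to obstruct gluing the linear theory into a global one. To our knowledge neither proposal has been decided for a compact target.

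The purpose of this paper is to decide both. Both fail for projective targets, and the second becomes true once one works over the de Rham stack $X_{\dR}$.

Let $X$ be a smooth connected quasi-projective variety over $\C$ with an algebraic symplectic form $\omega$. Put $R=\C[\hbar^{\pm1}]$, with $\hbar$ in homological degree $2$. In Section \ref{sec:lines} we define a \emph{Rozansky-Witten category} to be a local $E_2$-monoidal structure $\A$ on $\QCoh(X)\otimes\Mod_R$ whose braiding is given to first order by $\omega$. Such structures exist, and every enhancement of the braided category of Roberts and Willerton is one. Our results hold for all of them. Let
$$\D=\QCoh(X_{\dR})\otimes\Mod_R$$
be the category of $2$-periodic D-modules. We write $\Mor_2(\D)$ and $\Mor_2(R)$ for the Morita $4$-categories of presentable $E_2$-monoidal categories over $\D$ and over $R$.

\begin{thm}\label{thm:main1}
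Every Rozansky-Witten category $\A$ is canonically $\D$-linear, and it is invertible in $\Mor_2(\D)$. Its M\"uger center is $\D$. Its Drinfeld center consists of the objects of $\A\otimes\A^{\rev}$ supported on the diagonal of $X\times X$. In particular, $\A$ is not invertible in $\Mor_2(R)$ if $\dim X>0$.
\end{thm}

So $\A$ defines a family of invertible $4$-dimensional theories over $X_{\dR}$, which we call the \emph{anomaly}. The proof rests on one computation: a function $g$ carried around a line acts on that line as the Hamiltonian vector field of $g$. The same computation shows that the Drinfeld center of a boundary condition on a Lagrangian $L$ is the part of $\A$ supported on $L$ (Theorem \ref{thm:boundary}). The model itself is the boundary theory given by the regular module.

\begin{thm}\label{thm:main2}
The category $\A$ is $3$-dualizable in $\Mor_2(R)$, and its regular module is $3$-times right adjointable. By the cobordism hypothesis, it therefore defines a fully extended framed $3$-dimensional theory with line operators $\A$, relative to the bulk theory of $\A$.
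\end{thm}

See Section \ref{sec:inv} for both proofs. In Section \ref{sec:anomaly} we show that, within the Morita framework, the dependence of the bulk on $X_{\dR}$ is unavoidable.

\begin{thm}\label{thm:main3}
Suppose that $\omega$ is not exact on some affine open subset of $X$. This holds whenever $X$ is projective and $\dim X>0$.
\begin{enumerate}
\item There is no morphism $\one\to\Y$ in $\Mor_2(R)$, with $\Y$ invertible, whose line operators are $\A$. In particular, $\A$ is not the Drinfeld center of any presentable $R$-linear monoidal category.
\item The class of $\A$ in the Picard group of $\Mor_2(\D)$ has infinite order.
\end{enumerate}
\end{thm}

No finiteness or dualizability is assumed of the morphism in (1). Thus, already for a projective K3 surface, no fully extended theory with values in $R$-linear monoidal categories has the line operators of the Rozansky-Witten model. For Reshetikhin-Turaev theories the analogous obstruction is the Witt class \cite{FT}, and it is absorbed by an invertible bulk; see \cite{FST}. By (1), this is impossible here. The proof is a form of Ocneanu rigidity \cite{ENO}. A monoidal category with center $\A$ would be locally rigid, whereas rescaling $\hbar$ deforms $\A$ non-trivially unless $\omega$ is exact.

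\begin{rmk}
We treat algebraic targets only. We do not compare Rozansky-Witten categories with the BV observables of \cite{CLL}, and we do not identify the values of the relative theory on closed $3$-manifolds with Feynman integrals. The cobordism hypothesis \cite{Lur} is used only to translate dualizability statements into field theories.
\end{rmk}

\section{Line operators}\label{sec:lines}

In Section \ref{subsec:morita} we state the results on Morita categories that we use. Section \ref{subsec:RW} defines Rozansky-Witten categories, and Section \ref{subsec:D} makes them linear over D-modules.

\subsection{Morita categories}\label{subsec:morita}

Categories are presentable stable $R$-linear $\infty$-categories. Functors preserve colimits, and an unadorned tensor product of categories is taken over $\Mod_R$. For a symmetric monoidal category $\E$, let $\Mor_2(\E)$ be the Morita $(\infty,4)$-category of $E_2$-algebras in $\E$-linear categories \cite{JFS,BJSS,SSS}. We write $\rev$ for reflection of an $E_1$- or $E_2$-structure.

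A morphism $\one\to\Y$ is a monoidal category $\cC$ with a central action of $\Y$. Its \emph{line operators} are the $E_2$-monoidal category
$$\Lines(\cC)=\End(\id_\cC)=\End_{\cC\otimes_\Y\cC^{\rev}}(\cC).$$
For $\Y=\one$ this is the Drinfeld center $Z_1(\cC)$, which is the value on the circle of a theory assigning $\cC$ to the point. For the \emph{regular module} $\cC=\Y$ it is $\Y$, up to a reflection depending on conventions.

For an $E_2$-algebra $\A$ over $\E$, put
$$\A^e=\A\otimes_\E\A^{\rev},\qquad \HC(\A)=\int_{\RR^2\setminus0}\A=\A\otimes_{\A^e}\A,\qquad Z_2(\A)=\End_{\HC(\A)}(\A).$$
The last category is the M\"uger center.

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{BJSS}, \cite[Theorem A and Corollary A]{SSS}}]\label{thm:criterion}
The object $\A\in\Mor_2(\E)$ is $3$-dualizable if and only if it is dualizable as a module over $\E$, over $\A^e$ and over $\HC(\A)$. It is invertible if and only if, in addition, the canonical functors
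$$\A\otimes_\E\A^{\rev}\to Z_1(\A),\qquad \HC(\A)\to\End_\E(\A),\qquad \E\to Z_2(\A)$$
are equivalences.
\end{thm}

We call a monoidal category \emph{rigid} if its unit is compact and it is generated by compact dualizable objects. We use two facts from \cite[Chapter 1, Section 9]{GR}.
\begin{itemize}
\item[(R1)] A module over a rigid category is dualizable if its underlying category is.
\item[(R2)] If a functor of modules over a rigid category has a colimit-preserving right adjoint, then that adjoint is a module functor.
\end{itemize}

For an $E_{k+1}$-algebra $A$ over $R$, the category $\Mod(A)$ is $E_k$-monoidal. Every $E_k$-monoidal category generated by a compact unit arises in this way. The functor $A\mapsto\Mod(A)$ preserves tensor products and sifted colimits, so it commutes with factorization homology \cite[Sections 4.8.5 and 7.1.2]{HA}. For an $E_3$-algebra, the sphere $E_3(2)\simeq S^2$ defines the Browder bracket $[f,g]\in\pi_2A$ of $f,g\in\pi_0A$.

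\subsection{Rozansky-Witten categories}\label{subsec:RW}

Let $\{-,-\}$ be the Poisson bracket of $\omega$.

\begin{defn}
A \emph{Rozansky-Witten category} of $(X,\omega)$ is an $R$-linear $E_2$-monoidal structure $\A$ on $\QCoh(X)\otimes\Mod_R$, with unit $\OO_X\otimes R$, satisfying the following conditions.
\begin{enumerate}
\item For each open $U\subset X$, the objects vanishing on $U$ form a tensor ideal. Hence the quotient $\A_U=\QCoh(U)\otimes\Mod_R$ is $E_2$-monoidal.
\item For $U$ affine, the $E_3$-algebra $A=\End(\one_{\A_U})$ has Browder bracket $[f,g]=\hbar\{f,g\}$ on $\pi_*A=\OO(U)\otimes R$.
\end{enumerate}
\end{defn}

For affine $U$ we have $\A_U=\Mod(A)$, and $A$ is $\OO(U)\otimes R$ as an $E_1$-algebra. The category $\A$ is rigid. Indeed, it is generated by the compact objects $E\otimes R$ with $E$ perfect. These are dualizable in each $\Mod(A)$, hence in $\A=\lim_U\A_U$.

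The following construction is the one used for shifted Poisson structures in \cite{CPTVV}.

\begin{prop}
Rozansky-Witten categories exist.
\end{prop}
\begin{proof}
With the bracket $\hbar\{-,-\}$, the algebras $\OO(U)\otimes R$ form a presheaf of algebras over the operad $H_*(E_3)$. The inclusion of unital operads $E_1\to E_3$ is formal \cite{LV}. So we obtain a presheaf of $E_3$-algebras $A(U)$ on the affine open subsets, with the required bracket and with underlying presheaf of $E_1$-algebras $\OO\otimes R$. Take $\A=\lim_U\Mod(A(U))$.
\end{proof}

In the category of Roberts and Willerton \cite{RoW}, the tensor product of perfect complexes is the usual one, and the double braiding is $\exp(\hbar H)$. Here $H\in\Ext^2(E\otimes F,E\otimes F)$ contracts the two Atiyah classes with the Poisson bivector.

\begin{prop}
Suppose that an $E_2$-structure on $\QCoh(X)\otimes\Mod_R$ induces this tensor triangulated structure and braiding on the objects $E\otimes R$ of the homotopy category. Then it is a Rozansky-Witten category of $\omega$ or of $-\omega$.
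\end{prop}
\begin{proof}
The objects vanishing on $U$ are generated by perfect complexes supported outside $U$. This gives (1).

For (2), let $K_f$ be the cone of $f\in\OO(U)$ acting on the unit, and let $\partial_f$ be the composite $K_f\to\one[1]\to K_f[1]$. The object $K_f\otimes K_g$ is the total cofiber of a square with all vertices $\one$. Moving the two factors once around each other gives a loop of such squares, which induces the double braiding. On each edge of the square one factor is the identity of the unit, so the loop is constant there. It is therefore a loop of paths from $fg$ to $gf$, that is, an element $h\in\pi_2A$. It acts on the total cofiber as $1+h\,\partial_f\otimes\partial_g$. In $\RR^3$, each of these paths lets $f$ pass $g$ on a parallel line. As the two lines turn around each other, the paths sweep out $E_3(2)$ once. Thus $h=\pm[f,g]$.

On the other hand, the Atiyah class of $K_f$ is $\pm df\otimes\partial_f$, so the double braiding is $1\pm\hbar\{f,g\}\,\partial_f\otimes\partial_g$. Suppose that $f$ and $g$ vanish at $x$ with independent differentials. Near $x$, the class $\partial_f\otimes\partial_g$ freely generates $\Ext^2(K_f\otimes K_g,K_f\otimes K_g)$ over $\OO/(f,g)$. Hence $[f,g]=\pm\hbar\{f,g\}$ at $x$, with a universal sign. Both sides are bivector fields, so they agree.
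\end{proof}

\subsection{Linearity over D-modules}\label{subsec:D}

For $S\subset X$ open or closed, put $\D_S=\QCoh(S_{\dR})\otimes\Mod_R$. Restriction $\D\to\D_S$ has a fully faithful $\D$-linear adjoint; for closed $S$ this is Kashiwara's lemma. So restriction is given by tensoring with an idempotent object. This has the following standard consequences.
\begin{itemize}
\item[(S1)] For a $\D$-linear category $\N$, the category $\N_S=\N\otimes_\D\D_S=\Fun_\D(\D_S,\N)$ is a full subcategory, a quotient and a linear retract of $\N$.
\item[(S2)] For a $\D$-linear monoidal category $\W$, the $\W_S$-modules form a full subcategory of the $\W$-modules. Their relative tensor products and functor categories are the same over $\W_S$ and over $\W$.
\item[(S3)] A $\D$-linear functor is an equivalence if it is one on each member of an open cover. The constructions $\End_\D$, $\HC$ and $Z_1$ commute with restriction to open subsets.
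\end{itemize}
The category $\D\otimes\D$ consists of the $2$-periodic D-modules on $X\times X$, and its multiplication is restriction to the diagonal $\Delta$. Therefore
\begin{equation}\label{eqn:diag}
\N\otimes_\D\N'=(\N\otimes\N')_\Delta,\qquad \Fun_\D(\N,\N')=\Fun(\N,\N')_\Delta .
\end{equation}
By (S2), the categories $\HC$, $Z_1$ and $Z_2$ of a $\D$-linear $E_2$-algebra are the same over $\D$ and over $R$.

Pullback along $X\to X_{\dR}$ makes the underlying category of $\A$ a $\D$-module. For closed $S$, the subcategory $\A_S$ consists of the objects supported on $S$. The next statement has a counterpart for shifted D-modules, noted in \cite{SV}.

\begin{prop}\label{prop:linear}
The $E_2$-structure of $\A$ is canonically $\D$-linear for this action.
\end{prop}
\begin{proof}
By \eqref{eqn:diag}, the action functor
$$q\colon\A\otimes\D\longrightarrow(\A\otimes\D)_\Delta=\A$$
is a quotient functor. Its source is an $E_2$-algebra over $\D$, and its kernel is stable under $\D$. We claim that the kernel is also stable under the given tensor product with $\A$. This can be checked after restricting the first factor to an affine $U$. There it is automatic, since $\A_U$ is generated by its unit.

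So the quotient inherits a $\D$-linear $E_2$-structure for which $q$ is monoidal \cite[Proposition 2.2.1.9]{HA}. The composite of $q$ with the monoidal functor $\A\to\A\otimes\D$ is the identity. Hence the inherited structure refines the given one.
\end{proof}

\section{Invertibility}\label{sec:inv}

Section \ref{subsec:link} contains the main computation, in a form which allows a Lagrangian boundary. We apply it to boundary conditions in Section \ref{subsec:boundary}, and to the diagonal in Section \ref{subsec:centers}. The relative theory is constructed in Section \ref{subsec:relative}.

\subsection{Linking}\label{subsec:link}

Let $A$ be an $E_3$-algebra acting on an $E_2$-algebra $B$. We view the pair as a factorization algebra on $\RR^2\times[0,\infty)$, with $A$ in the interior and $B$ on the boundary. Put
$$B^\circ=\int_{\RR^2\setminus0}B,$$
an algebra in the radial direction. It acts on the copy of $B$ at the origin. This action commutes with the action of $A$ along the vertical axis, so we have a map of algebras
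$$\Psi\colon B^\circ\longrightarrow\End_A(B).$$
A related non-degeneracy, for Weyl $n$-algebras on closed manifolds, appears in \cite{Mar}.

\begin{lem}\label{lem:link}
Let $U$ be a smooth affine symplectic variety of dimension $2n$, and let $L\subset U$ be a smooth closed Lagrangian. Suppose that $\pi_*A\to\pi_*B$ is the restriction map $\OO(U)\otimes R\to\OO(L)\otimes R$, and that $[f,g]=\hbar\{f,g\}$ on $\pi_0A$. Then $\Psi$ is an equivalence.
\end{lem}
\begin{proof}
Let $I$ be the ideal of $L$, and let $N=\Hom(I,\OO(L))$ be its normal module. There are two finite spectral sequences:
\begin{align}
\Ext^p_{\OO(U)}(\OO(L),\OO(L))\otimes R=\wedge^pN\otimes R&\ \Longrightarrow\ \pi_*\End_A(B),\label{eqn:ext}\\
\Tor_p^{\OO(L\times L)}(\OO(L),\OO(L))\otimes R=\Omega^p(L)\otimes R&\ \Longrightarrow\ \pi_*B^\circ.\label{eqn:tor}
\end{align}
The first is multiplicative under composition. The second comes from cutting the annulus along two rays. It is a spectral sequence of $\OO(L)\otimes R$-modules, for the action through a radial strip.

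\emph{Step 1: symbols.} An element $g\in\OO(L)$, placed in a radial strip, acts on $\pi_*B$ by multiplication. So $\Psi(g)$ represents $g$ in \eqref{eqn:ext}.

Carrying $g$ around the unit circle gives a class $\oint g\in\pi_1B^\circ$. The map $\xi=\Psi(\oint g)$ has odd degree, so it vanishes on $\pi_*B$. It therefore has a symbol in $N\hbar=\Hom(I,\pi_2B)$. We claim that this symbol is
\begin{equation}\label{eqn:symbol}
f\longmapsto\pm\hbar\{f,\tilde g\}|_L ,
\end{equation}
where $\tilde g\in\OO(U)$ is any lift of $g$.

The value of the symbol on $f\in I$ is the difference of two null-homotopies of $f\cdot\xi(1)\simeq\xi(f\cdot1)$. The first comes from a null-homotopy of $\xi(1)$, and the second from a null-homotopy $h$ of $f\cdot1$ in $B$. Represent $f\cdot\xi(1)$ by placing $f$ on the axis at height $1/2$, while $\tilde g$ runs over the unit circle in the boundary. For the first null-homotopy, let $\tilde g$ run over the flat unit disk. For the second, lower $f$ to the origin and apply $h$.

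The upper unit hemisphere misses the segment along which $f$ is lowered. So we may let $\tilde g$ run over this hemisphere while we lower $f$ and apply $h$. This identifies the second null-homotopy with the one in which $f$ stays fixed and $\tilde g$ runs over the hemisphere. The flat disk and the hemisphere together form a sphere enclosing $f$. The difference is therefore the image of $\pm[f,\tilde g]$ in $\pi_2B$, which proves \eqref{eqn:symbol}.

\emph{Step 2: surjectivity.} Since $L$ is Lagrangian, $dg\mapsto\{-,\tilde g\}|_L$ is an isomorphism $\Omega^1(L)\to N$. Hence the symbols of the elements $\Psi(g)$ and $\Psi(\oint g)$ generate $\wedge^*N\otimes R$ as an $R$-algebra. So \eqref{eqn:ext} degenerates and $\pi_*\Psi$ is surjective. Let $\OO(L)\otimes R$ act on the target through $\Psi$. The target is then filtered by the modules $\wedge^pN\otimes R$, so it is projective of rank $2^n$.

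\emph{Step 3: injectivity.} The initial page of \eqref{eqn:tor} is also projective of rank $2^n$. A first non-zero differential would have non-zero image in a torsion-free module. It would then lower the rank on some component of $L$, contradicting Step 2. So $\pi_*B^\circ$ is projective of rank $2^n$, and the surjection $\pi_*\Psi$ is bijective.
\end{proof}

\subsection{Boundary conditions}\label{subsec:boundary}

A monoidal category $\cC$ with a central functor $\A\to Z_1(\cC)$ is $\D$-linear by Proposition \ref{prop:linear}. So it can be restricted to open subsets of $X$.

\begin{defn}
Let $L\subset X$ be a smooth closed Lagrangian. A \emph{boundary condition on $L$} is an $\A$-central monoidal category $\cC$ with the following property. For every affine open $U$, the category $\cC_U$ is generated by its unit, this unit is compact, and $\pi_*\End(\one_{\A_U})\to\pi_*\End(\one_{\cC_U})$ is the restriction map $\OO(U)\otimes R\to\OO(L\cap U)\otimes R$.
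\end{defn}

\begin{thm}\label{thm:boundary}
For a boundary condition $\cC$ on $L$, the central functor restricts to an equivalence $\A_L\simeq Z_1(\cC)$.
\end{thm}
\begin{proof}
By (S3) we may assume that $X$ is affine. Then $\A=\Mod(A)$ and $\cC=\Mod(B)$, where $A$ acts on $B$ as in Lemma \ref{lem:link}.

The $\cC$-bimodule endofunctors of $\cC$ are the $B$-bimodules in $\cC\otimes\cC^{\rev}$. These are the $E_2$-modules over $B$, that is, the $B^\circ$-modules \cite[Section 3]{Fra}. The unit object is $B$. The central functor takes $A$ to this unit, so it is
$$B\otimes_A-\colon\Mod(A)\longrightarrow\Mod(B^\circ).$$
The homotopy of $B$ is finitely generated over the regular graded ring $\pi_*A$, so $B$ is a perfect $A$-module. Let $B^\vee$ be its dual. By Lemma \ref{lem:link}, the functor is identified with $\Hom_A(B^\vee,-)$, taking values in modules over $\End_A(B^\vee)$.

It remains to see that $B^\vee$ generates $\A_L$. This concerns only the underlying category $\Mod(\OO(X)\otimes R)$, where we may use the undeformed tensor product. The module $B^\vee$ is perfect with support $L$. For each scheme-theoretic point $x\in L$, the localizing subcategory generated by $B^\vee$ contains $B^\vee\otimes_{\OO(X)} k(x)$. This is a non-zero module over the graded field $k(x)\otimes R$. So the subcategory contains $k(x)\otimes R$, and these objects generate $\A_L$ by \cite{Nee}.
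\end{proof}

\begin{rmk}
We need only the boundary condition given by the diagonal, and we do not address existence for other Lagrangians. See \cite{MS} for the quantization of shifted coisotropic structures.
\end{rmk}

\subsection{The centers}\label{subsec:centers}

We now check the conditions of Theorem \ref{thm:criterion}.

\begin{lem}\label{lem:dual}
The category $\A$ is $3$-dualizable both in $\Mor_2(R)$ and in $\Mor_2(\D)$.
\end{lem}
\begin{proof}
The categories $\A$ and $\A\otimes\A^{\rev}$ are rigid. By (R2), the tensor product $\A\otimes\A^{\rev}\to\A$ has a linear right adjoint. Its base change is the monoidal functor $\A\to\HC(\A)$, which therefore preserves compact objects. The image of this functor generates, so $\HC(\A)$ is rigid too. Since $\A$ is compactly generated, (R1) gives all three dualizability conditions over $R$.

Over $\D$, the category $\HC(\A)$ is unchanged. Dualizability over $(\A\otimes\A^{\rev})_\Delta$ follows by base change and (S2). Finally, $\A$ is a $\D$-linear retract of $\A\otimes\D$ by \eqref{eqn:diag} and (S1). So it is dualizable over $\D$.
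\end{proof}

\begin{lem}\label{lem:fact}
The functor $\A\otimes_\D\A^{\rev}\to Z_1(\A)$ is an equivalence.
\end{lem}
\begin{proof}
Reflection changes the sign of the Browder bracket. So $\A\otimes\A^{\rev}$ is a Rozansky-Witten category of $X\times X$ with the form $(\omega,-\omega)$. The monoidal category $\A$ is a boundary condition on the diagonal. Apply Theorem \ref{thm:boundary} and \eqref{eqn:diag}.
\end{proof}

\begin{lem}\label{lem:cofact}
The functor $\HC(\A)\to\End_\D(\A)$ is an equivalence.
\end{lem}
\begin{proof}
By (S3) we may assume that $X$ is affine, so that $\A=\Mod(A)$. Take the module direction to be the vertical one in $\RR^3$. Folding $\RR^3$ along the horizontal plane gives an action of $A\otimes_RA^{\rev}$ on the horizontal $E_2$-algebra $B=A$. This pair satisfies the hypotheses of Lemma \ref{lem:link} for the diagonal of $X\times X$.

We have $\HC(\A)=\Mod(B^\circ)$. By \eqref{eqn:diag}, $\End_\D(\A)$ is the category of $A$-bimodules supported on the diagonal. Its unit is the diagonal bimodule $A$, which is a compact generator as in the proof of Theorem \ref{thm:boundary}. Our functor thus takes a compact generator to a compact generator. On their endomorphisms it is $\Psi$, which is an equivalence by Lemma \ref{lem:link}.
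\end{proof}

\begin{lem}\label{lem:nondeg}
The functor $\D\to Z_2(\A)$ is an equivalence.
\end{lem}
\begin{proof}
Let $\A^\vee$ be the $\D$-linear dual of $\A$, and put $\W=\End_\D(\A)=\A\otimes_\D\A^\vee$. By Lemma \ref{lem:cofact}, $Z_2(\A)=\End_\W(\A)$. Therefore
$$\A\otimes_\D Z_2(\A)=\Fun_\D\big(\A^\vee,\End_\W(\A)\big)=\Fun_\W(\A\otimes_\D\A^\vee,\A)=\A .$$
So our functor becomes an equivalence after applying $\A\otimes_\D-$.

The stack $X_{\dR}$ is $1$-affine \cite[Theorem 2.6.3]{Gai}. That is, modules over $\QCoh(X_{\dR})$ are sheaves of categories on $X_{\dR}$. Under this identification, $\A\otimes_\D-$ is pullback along $X\to X_{\dR}$. Since $X$ is smooth, every map to $X_{\dR}$ from an affine scheme of finite type lifts to $X$. Hence this pullback detects equivalences.
\end{proof}

Together with Theorem \ref{thm:criterion}, these four lemmas give the following.

\begin{thm}[=Theorem \ref{thm:main1}]
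The category $\A$ is invertible in $\Mor_2(\D)$, and
$$Z_1(\A)\simeq(\A\otimes\A^{\rev})_\Delta,\qquad Z_2(\A)\simeq\D .$$
If $\dim X>0$, then $\A$ is not invertible in $\Mor_2(R)$.
\end{thm}

The last assertion holds because $\A\otimes\A^{\rev}\to Z_1(\A)$ kills the skyscraper sheaves away from the diagonal. Base change along $\D\to\D_x=\Mod_R$ gives:

\begin{cor}
For every closed point $x\in X$, the category $\A_x$ of line operators supported at $x$ is invertible in $\Mor_2(R)$.
\end{cor}

\begin{rmk}
The endomorphisms of the unit of $Z_2(\A)$ form $H^*_{\dR}(X)\otimes R$. This is the categorical counterpart of the fact, proved in \cite{CLL}, that the global BV observables on a closed $3$-manifold reduce to the de Rham complex of $X$.
\end{rmk}

\subsection{The relative theory}\label{subsec:relative}

A morphism is \emph{$k$-times right adjointable} if it has a right adjoint whose unit and counit are $(k-1)$-times right adjointable; for $k=0$ there is no condition. A $3$-times right adjointable morphism between $3$-dualizable objects is $3$-dualizable in the oplax arrow category \cite[Theorem 7.6]{JFS}. By the cobordism hypothesis, it defines a relative theory on the fully extended framed $3$-dimensional bordism category. For abelian braided categories, the regular module was studied in this way by Ha\"ioun \cite{Hai}.

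\begin{thm}[=Theorem \ref{thm:main2}]
In $\Mor_2(R)$, the object $\A$ is $3$-dualizable and the regular module $\one\to\A$ is $3$-times right adjointable.
\end{thm}
\begin{proof}
The first assertion is Lemma \ref{lem:dual}. For the second we use the description of adjoints in \cite[Section 2.2]{BJSS}. The regular module has a right adjoint. The unit and counit are $\A$, regarded as a $(\W,\A)$-bimodule for $\W=\Mod_R$ and for $\W=\A^{\rev}\otimes\A$ respectively.

In both cases the bimodule is free of rank one over $\A$. So it has a right adjoint, also as a $2$-morphism of $\Mor_2(R)$. The unit and counit of this second adjunction are the functors
$$\W\longrightarrow\A,\qquad \A\otimes_\W\A\longrightarrow\A$$
given by the unit object and the tensor product. Their sources are generated by compact objects formed from compact objects of $\A$. Since $\A$ is rigid, the functors send these generators to compact objects. So their right adjoints preserve colimits. All the categories acting on them are rigid. By (R2), these right adjoints are again $3$-morphisms of $\Mor_2(R)$.
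\end{proof}

\section{The anomaly}\label{sec:anomaly}

In Section \ref{subsec:class} we attach a characteristic class to an invertible object by differentiating with respect to $\hbar$. In Section \ref{subsec:rigid} we show that its vanishing forces $\omega$ to be exact, and we deduce Theorem \ref{thm:main3}. The method is that of \cite[Section 5]{DAG} and \cite{Fra}.

\subsection{A characteristic class}\label{subsec:class}

Let $\Lambda$ range over the connective finite-dimensional local commutative dg algebras over $\C$. Put $\Lambda_i=\C\oplus\C[i]$, so that $\Lambda_0=\C[\epsilon]/\epsilon^2$ and $\Lambda_i=\C\times_{\Lambda_{i+1}}\C$. Let $F$ be a functor from these algebras to spaces, with $F(\C)$ contractible. The pullback squares give maps $\delta\colon F(\Lambda_i)\to\Omega F(\Lambda_{i+1})$, natural in $F$. Iterating, we obtain
$$\delta^4\colon\pi_0F(\Lambda_0)\longrightarrow\pi_4F(\Lambda_4).$$
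Base change along
$$\sigma\colon R\to R\otimes\Lambda_0,\qquad\sigma(\hbar)=(1+\epsilon)\hbar,$$
turns any $R$-linear structure into a first-order deformation of itself.

Let $\E=\QCoh(V_{\dR})\otimes\Mod_R$ for a smooth variety $V$. If $V$ is a point, then $\E=\Mod_R$. Put $E=\End(\one_\E)$, so that $\pi_*E=H^*_{\dR}(V)\otimes R$. For $\Y\in\Mor_2(\E)$, let $F_\Y(\Lambda)$ be the fiber over $\Y$ of the map of spaces of objects
$$\Mor_2(\E\otimes\Lambda)^\simeq\longrightarrow\Mor_2(\E)^\simeq .$$
If $\Y$ is invertible, tensoring with its inverse identifies $F_\Y$ with $F_\one$. Looping four times at the unit gives the space of units of $E\otimes\Lambda$. Hence $\Omega^4F_\one(\Lambda_4)=\Omega^\infty E[4]$, and we may define
$$\kappa(\Y)=\delta^4(\sigma^*\Y)\in\pi_{-4}E=\bigoplus_jH^{2j}_{\dR}(V)\,\hbar^{j-2}.$$
The functor $\sigma^*$ is symmetric monoidal, and $\delta$ respects the tensor product on $F_\one$. So $\kappa$ is a homomorphism from the Picard group of $\Mor_2(\E)$ to a complex vector space.

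\subsection{Rigidity}\label{subsec:rigid}

Fix an affine open $U\subset X$, and write $\A_U=\Mod(A)$. Let $H(\Lambda)$ be the space of deformations of $A$ to an $E_3$-algebra over $R\otimes\Lambda$.

\begin{lem}\label{lem:exact}
If $\delta^4(\sigma^*A)=0$ in $\pi_4H(\Lambda_4)$, then $\omega$ is exact on $U$.
\end{lem}
\begin{proof}
Tensor product is exact, so an algebra over $R\otimes\Lambda_i$ is the pullback of its base changes along the square $\Lambda_i=\C\times_{\Lambda_{i+1}}\C$. Therefore $H(\Lambda_i)\to\Omega H(\Lambda_{i+1})$ is an inclusion of components, and $\delta^4$ is injective. So there is an equivalence $\sigma^*A\simeq A\otimes\Lambda_0$ of $E_3$-algebras over $R\otimes\Lambda_0$ which reduces to the identity.

Both algebras have $\pi_0=\OO(U)\otimes\Lambda_0$. Their Browder brackets are $(1+\epsilon)\hbar\{-,-\}$ and $\hbar\{-,-\}$. On $\pi_0$ the equivalence is $1+\epsilon v$ for a vector field $v$ on $U$. Compatibility with the brackets gives
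$$\{f,g\}+v\{f,g\}=\{vf,g\}+\{f,vg\}.$$
This says that $L_v\omega=\omega$. Thus $\omega=d(\iota_v\omega)$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\Y\in\Mor_2(\E)$ be invertible. Let $\cC\colon\one\to\Y$ be a morphism with $\Lines(\cC)\simeq\A_U$ as $R$-linear $E_2$-monoidal categories.
\begin{enumerate}
\item The class $\kappa(\Y)$ lies in the kernel of the unit map $\pi_{-4}E\to\pi_{-4}A$.
\item If $\kappa(\Y)=0$, then $\omega$ is exact on $U$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G(\Lambda)$ be the space of deformations $(\Y_\Lambda,\cC_\Lambda)$ of the pair $(\Y,\cC)$. There is a fiber sequence $P\to G\to F_\Y$, where $P(\Lambda)$ consists of the deformations of $\cC$ with target $\Y\otimes\Lambda$. Looping twice at $\cC\otimes\Lambda$ gives the invertible line operators. Looping once more gives the units of $A\otimes\Lambda$. Hence $\Omega^3P(\Lambda_4)=\Omega^\infty A[4]$, and the long exact sequence contains
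\begin{equation}\label{eqn:les}
\pi_{-3}A\longrightarrow\pi_4G(\Lambda_4)\longrightarrow\pi_{-4}E\longrightarrow\pi_{-4}A .
\end{equation}
The connecting map $\Omega F_\Y\to P$ tensors $\cC$ with an automorphism of $\one$. So the last arrow in \eqref{eqn:les} is the unit map. The class $c=\delta^4(\sigma^*\Y,\sigma^*\cC)$ maps to $\kappa(\Y)$, which proves (1). Since $A$ is even, $\pi_{-3}A=0$. So $\kappa(\Y)=0$ implies $c=0$.

To prove (2), we construct a natural map $G\to H$. It sends a pair to the $E_3$-algebra of endomorphisms of the unit of $\Lines(\cC_\Lambda)$. As an iterated endomorphism object, this algebra is functorial for equivalences of pairs. We must check that it commutes with base change along $\Lambda\to\Lambda'$.

Base change of categories amounts to taking $\Lambda'$-module objects, and this commutes with forming categories of linear functors. So $\Lines$ commutes with base change. It now suffices to show that the unit of $\Lines(\cC_\Lambda)$ is compact. Its reduction to $\C$ is the compact unit of $\A_U$. By adjunction, $M\mapsto\Hom(\one,M\otimes_\Lambda\C)$ preserves colimits. The $\Lambda$-module $\Lambda$ is a finite extension of shifts of $\C$, so $\Hom(\one,-)$ preserves colimits too.

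For the same reasons, $G\to H$ takes $(\sigma^*\Y,\sigma^*\cC)$ to $\sigma^*A$. By naturality of $\delta$, the vanishing of $c$ gives $\delta^4(\sigma^*A)=0$. Now apply Lemma \ref{lem:exact}.
\end{proof}

\begin{thm}[=Theorem \ref{thm:main3}]
Suppose that $\omega$ is not exact on some affine open $U\subset X$. Then $\A$ is not the category of line operators of any morphism from $\one$ to an invertible object of $\Mor_2(R)$. Moreover, $\A$ has infinite order in the Picard group of $\Mor_2(\D)$. If $X$ is projective of positive dimension, then every non-empty affine open $U$ satisfies the hypothesis.
\end{thm}
\begin{proof}
Suppose that $\cC\colon\one\to\Y$ is such a morphism. We first restrict it to $U$. Let $e\in\A=\Lines(\cC)$ be the idempotent algebra with $e\otimes\A=\A_U$. It is central in $\cC$, so $\cC_U=e\otimes\cC$ is a monoidal localization of $\cC$, again with a central action of $\Y$. Put $\W=\cC\otimes_\Y\cC^{\rev}$. Then $\cC_U\otimes_\Y\cC_U^{\rev}$ is a monoidal localization of $\W$, and so
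$$\Lines(\cC_U)=\End_\W(\cC_U)=\Fun_\W(\cC,\cC_U)=e\otimes\Lines(\cC)=\A_U .$$
Apply Proposition \ref{prop:rigid} with $\E=\Mod_R$. The unit map $\pi_{-4}R\to\pi_{-4}A$ is injective, so $\kappa(\Y)=0$ by (1). By (2), $\omega$ is exact on $U$. This is a contradiction.

Next take $\E=\D_U$ and $\Y=\A_U$, which is invertible by Theorem \ref{thm:main1}, and let $\cC$ be the regular module. Its line operators are $\A_U$ up to reflection, which changes only the sign of $\omega$. Proposition \ref{prop:rigid} gives $\kappa(\A_U)\neq0$. Since $\kappa$ is a homomorphism to a vector space, $\A_U$ has infinite order. Hence so does $\A$.

Finally, let $X$ be projective of positive dimension. The kernel of $H^2(X,\C)\to H^2(U,\C)$ is spanned by the classes of the divisors in $X\setminus U$. These have Hodge type $(1,1)$, whereas $[\omega]$ is a non-zero class of type $(2,0)$. So $\omega$ is not exact on $U$.
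\end{proof}

\begin{rmk}
For projective $X$ of positive dimension, the theorem applies to every non-empty open subset as well. So a sheaf of monoidal categories with the expected center does not exist even Zariski locally. By contrast, Theorem \ref{thm:boundary} shows that $\A$ is a Drinfeld center along every Lagrangian which carries a boundary condition.
\end{rmk}

\begin{rmk}
We expect the component of $\kappa(\A)$ in $H^2_{\dR}(X)\hbar^{-1}$ to be $\pm\hbar^{-1}[\omega]$. We have proved only that $\kappa(\A)$ is non-zero under the hypothesis of Theorem \ref{thm:main3}. We do not claim that exactness of $\omega$ suffices to trivialize the anomaly.
\end{rmk}

\end{document}
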